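# Time scale and universal profile of spin-domain formation in a trapped spin-1 condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine where, when and in what form spin structure first appears in a large quasi-1D spin-1 condensate prepared in a uniform spin state. The results are proved for the coupled Gross–Pitaevskii equations in the Thomas–Fermi limit. If the cloud contains a border between the mean-field and Zeeman regimes, the local-density approximation fails there at an explicit time that grows as the logarithm of the cloud size, while it remains accurate elsewhere. Around that time the order parameter converges to a universal domain wall with a node at its center. We obtain in closed form the profile with which the wall forms and its imprint on the total density. A magnetized ferromagnetic condensate with positive quadratic Zeeman shift has no border, and the approximation then holds on every logarithmic time scale.

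## I. Introduction

In a spinor condensate, collisions transfer atoms coherently between Zeeman levels at a rate that depends on the density [1]. The parts of a trapped cloud therefore evolve differently, and a uniform spin state develops a spatial pattern.

Mur-Petit [2] studied this process by inserting the elliptic solution of the homogeneous problem (see also [3]) into a local-density approximation (LDA). That work argued that domains and phase defects originate at the border $|c_2|n\simeq\delta$ between the mean-field and Zeeman regimes, after a time set by the local oscillation periods. Here $c_2$ is the spin-dependent coupling and $\delta$ the quadratic Zeeman shift. The argument was qualitative, because the LDA omits the currents that shape the pattern.

Farolfi *et al.* [4] later observed the breaking of a similar interface in a coherently coupled binary mixture. Recently, Reyes-Calderón *et al.* [5] placed the spin-1 interface at the separatrix of the local dynamics, for a ferromagnetic gas with zero magnetization and zero initial phase. Their simulations show that the kinetic energy eventually destabilizes it in large clouds. These works give neither a formula for the breakdown time nor a controlled description of the interface. Homogeneous spin dynamics also has instabilities at finite wavelength [6,7], so it is not evident that the border acts first.

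Here we settle these questions in the limit where the Thomas–Fermi radius $R$ is much larger than the spin healing length $\xi$. We allow any magnetization and phase, and both signs of $c_2$ and $\delta$. We prove that the LDA error at the border grows as $(\xi/R)^2e^{2\Gamma t}$, where $\Gamma$ is the rate of escape along the separatrix. At the time $\Gamma^{-1}\ln(R/\xi)$, up to a constant that we compute, a universal wall has narrowed to the healing length.

The closest mathematical result is that of Buckingham and Miller [8], who found a universal pattern near a separatrix crossing in the sine-Gordon equation by inverse scattering. Our equations offer no such tool. We use instead Grenier's idea [9] of building an approximation of such high order that its residual outweighs any instability.

Section II treats the homogeneous system. In Sect. III we state the main theorem and bound the error of the LDA. Section IV constructs the wall and discusses its physical consequences, and Sect. V concludes.

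## II. Exact results for the homogeneous system

### A. Conserved quantities and unstable orbits

We measure densities in units of the central Thomas–Fermi density $n_{\max}$, energies in $|c_2|n_{\max}$, times in $\hbar/(|c_2|n_{\max})$ and lengths in $\xi=\hbar/\sqrt{M|c_2|n_{\max}}$, where $M$ is the atomic mass. With $c_0$ the spin-independent coupling, set
$$c=\operatorname{sgn}c_2,\qquad g=\frac{c_0}{|c_2|},\qquad q=\frac{\delta}{|c_2|n_{\max}} .$$
We assume $q\neq0$, $g>0$ and $g+c>0$.

For $\psi=(\psi_1,\psi_0,\psi_{-1})$, write $n=|\psi|^2$, $n_0=|\psi_0|^2$, $m=|\psi_1|^2-|\psi_{-1}|^2$ and $Z=\bar\psi_0^2\psi_1\psi_{-1}$. The energy density is
$$W=\tfrac g2n^2+c\left[\tfrac12m^2+n_0(n-n_0)+2\operatorname{Re}Z\right]+q(n-n_0).\tag{1}$$
The bracket is half the squared spin density and lies in $[0,n^2/2]$. The quartic part of $W$ is therefore positive definite.

Let $S_t$ be the flow of $i\dot\psi=N(\psi)=\partial W/\partial\bar\psi$, where
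$$\begin{aligned}N_{\pm1}&=(gn+q\pm cm+cn_0)\psi_{\pm1}+c\psi_0^2\bar\psi_{\mp1},\\ N_0&=[gn+c(n-n_0)]\psi_0+2c\psi_1\psi_{-1}\bar\psi_0 .\end{aligned}\tag{2}$$
The flow commutes with the group $\mathcal G$ of matrices $e^{i(\alpha_1+\alpha_2F_z)}$, with $F_z=\operatorname{diag}(1,0,-1)$. It conserves $n$, $m$ and
$$H=cn_0(n-n_0)+2c\operatorname{Re}Z-qn_0 .$$
Since $\dot n_0=4c\operatorname{Im}Z$, the values of $n,m,H,n_0,\dot n_0$ fix $\psi$ up to $\mathcal G$. As in [2,3], $\dot n_0^2=P(n_0)$ and $\ddot n_0=P'(n_0)/2$, with
$$\begin{aligned}\tfrac14P(z)&=z^2[(n-z)^2-m^2]-[H+(q-cn)z+cz^2]^2\\&=-2cqz^3+(\Delta-2cH)z^2-2H(q-cn)z-H^2\end{aligned}\tag{3}$$
and $\Delta=2cqn-q^2-m^2$.

**Lemma 1.** *If $|m|<n$ and $n_0(t)$ is neither constant nor periodic, then either $cq>0$ and $H=0$, or $cq<0$ and $m=0$.*

*Proof.* The population tends to a multiple root $z_0$ of $P$ in $[0,n-|m|]$, and $P$ is positive somewhere in this interval. At both ends $P\le0$.

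If $z_0$ were interior, the affine function $P/(z-z_0)^2$ would be nonpositive at both ends, and hence throughout. This is a contradiction.

If $z_0=0$, then $H=0$ and $P=4z^2[2cq(n-z)-q^2-m^2]$, which requires $cq>0$.

If $z_0=n-|m|$, then $0=P'(z_0)=-8|m|z_0^2$, so $m=0$. In that case $P=-4q(q+2cz)(n-z)^2$, which requires $cq<0$. ∎

We consider initial states $a\zeta$, where $a\ge0$ and $\zeta$ is a fixed unit spinor. Let $\lambda=|\zeta_0|^2\in(0,1)$, let $\mathcal M$ be the magnetization of $\zeta$, and let $\theta=2\theta_0-\theta_1-\theta_{-1}$ be its relative phase. Then $n=a^2$ and
$$H=\lambda n(cbn-q),\qquad b=1-\lambda+\sqrt{(1-\lambda)^2-\mathcal M^2}\,\cos\theta\ \ge0 .\tag{4}$$
There are three cases:

- **A:** $cq>0$.
- **B:** $cq<0$ and $\mathcal M=0$.
- **C:** $cq<0$ and $\mathcal M\ne0$.

Case B reduces to case A by a familiar symmetry. After a rotation about the field, $\psi_1=\psi_{-1}=\psi_s/\sqrt2$ at all times. By Eq. (2), the exchange $(\psi_s,\psi_0)\mapsto e^{iqt}(\psi_0,\psi_s)$ maps solutions to solutions with $q$ replaced by $-q$. This remains true when the kinetic and trap terms are included. In case B we always make this exchange. It replaces $\lambda$ by $1-\lambda$, so that $b=\lambda(1+\cos\theta)$ in the original variables.

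We say that the cloud **has a border** in cases A and B when $|q|<b$. It has **no border** in these cases when $|q|>b$, and always in case C. We exclude the threshold $|q|=b$ in cases A and B.

### B. Motion on the separatrix

Suppose that there is a border. Then $H$ vanishes at the density $n_*=a_*^2=|q|/b<1$. Define
$$m_*=\mathcal Mn_*,\quad s=\sqrt{n_*^2-m_*^2},\quad \Gamma=n_*\sqrt{b(2-b)-\mathcal M^2},\quad \nu=\frac{\Gamma^2}{2|q|}.\tag{5}$$
Equation (4) gives $b(2-b)-\mathcal M^2\ge2\lambda b$, so $\Gamma>0$.

On the level set $(n,m,H)=(n_*,m_*,0)$ we have $\Delta=\Gamma^2$. Hence either $n_0\equiv0$ or
$$n_0=\nu\operatorname{sech}^2\Gamma(t-t_0).$$
From now on $t_0$ refers to the orbit of $a_*\zeta$. It satisfies $\cosh^2\Gamma t_0=\nu/(\lambda n_*)$ and has the sign of $\dot n_0(0)$.

We pass to the rotating frame $\varphi=e^{i\Omega t}\psi$, with $\Omega=gn_*+q+cm_*F_z$. There $\dot\varphi=f(\varphi)=-i[N(\varphi)-\Omega\varphi]$. On the level set above,
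$$i\dot\varphi_{\pm1}=cn_0\varphi_{\pm1}+c\varphi_0^2\bar\varphi_{\mp1}=O(n_0).\tag{6}$$
As $t\to\pm\infty$, every orbit on this set therefore approaches, at the rate $e^{-\Gamma|t|}$, a $\mathcal G$-image of the equilibrium
$$p=(p_1,0,p_{-1}),\qquad p_{\pm1}=\sqrt{(n_*\pm m_*)/2}.$$

The linearization $L=Df(p)$ has two blocks. On the components $\pm1$ its square vanishes. On the component $0$ it reads $i\dot\varphi_0=(cn_*-q)\varphi_0+cs\bar\varphi_0$ and has eigenvalues $\pm\Gamma$. The growing direction is $e^{i\chi}$, where
$$cs\,e^{-2i\chi}=q-cn_*+i\Gamma .\tag{7}$$
In particular $\|e^{Lt}\|\le Ce^{\Gamma t}$ for $t\ge0$.

The orbit that leaves $p$ can be written explicitly. Since $\operatorname{Re}(i\bar\varphi_0\dot\varphi_0)=H=0$, the phase of $\varphi_0$ keeps the value $\chi$. By Eq. (6), the combinations $\varphi_{\pm1}+e^{2i\chi}\bar\varphi_{\mp1}$ are then constant. Integrating Eq. (6) gives $\varphi=\Phi(u)$ with $u\propto e^{\Gamma t}$, where
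$$\Phi_0=\frac{2\sqrt\nu\,e^{i\chi}u}{1+u^2},\qquad \Phi_{\pm1}=p_{\pm1}-\frac{i\Gamma}{q}\left(p_{\pm1}+e^{2i\chi}p_{\mp1}\right)\frac{u^2}{1+u^2}.\tag{8}$$
Negative $u$ gives the image of this orbit under $\operatorname{diag}(1,-1,1)\in\mathcal G$.

### C. Sensitivity to the initial state

We need two bounds on the separation of neighboring orbits. The first is rough but uniform.

**Lemma 2.** *Let $\mathcal A\subset[0,1]$ be compact. Let $\mathcal K$ be the set of states with the same $n,m,H$ as some $a\zeta$, $a\in\mathcal A$. Then $\|DS_t\|\le C_\gamma e^{\gamma t}$ on $\mathcal K$ for all $t\ge0$. Here $\gamma>0$ is arbitrary if there is no border or if $a_*\notin\mathcal A$. Otherwise any $\gamma>\Gamma$ is allowed.*

*Proof.* We use Fenichel's covering argument [10]. It suffices to find, for each $\psi\in\mathcal K$, one time $t>0$ with $\|DS_t(\psi)\|<e^{\gamma t}$. This inequality persists nearby, finitely many neighborhoods cover the compact invariant set $\mathcal K$, and the chain rule gives the claim. There are three kinds of orbit.

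On the level set $(n_*,m_*,0)$, the orbit converges to an image of $p$ in the rotating frame. Its growth exponent is at most $\Gamma$.

If $n_0$ is periodic and not constant, then $dn$, $dm$ and $dH$ are independent along the orbit, since a dependence would make $n_0$ constant. The orbit lies on a Liouville–Arnold torus, and $DS_t$ grows at most linearly.

By Lemma 1 and Eq. (4), all remaining orbits have constant $n_0$. Such a state $\psi$ is an equilibrium in some rotating frame. An eigenvalue with positive real part would produce a nonconstant solution tending to $\psi$ as $t\to-\infty$, with the same $n,m,H$. Its $n_0$ could not be constant, because $\mathcal G\psi$ consists of equilibria. It could not be periodic either, because it has a limit. Lemma 1 excludes this, so $DS_t$ grows at most polynomially. ∎

The second bound is sharp. Put $\varphi(a,t)=e^{i\Omega t}S_t(a\zeta)$ and $d=|a-a_*|$. For small $d>0$, the roots of Eq. (3) obey
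$$\Lambda_2-\Lambda_1=\frac{2s|H|}{\Gamma^2}\,[1+O(d)],\qquad \Lambda_3-\Lambda_1=\nu+O(d).$$
The period of $n_0$ is $T=2K(k)/\sqrt{2|q|(\Lambda_3-\Lambda_1)}$, where $K$ is the complete elliptic integral and $1-k^2=(\Lambda_2-\Lambda_1)/(\Lambda_3-\Lambda_1)$. Using $K=\frac12\ln[16/(1-k^2)]+o(1)$ and $|H|\sim2\lambda|q|a_*d$, we find as $d\to0$
$$d\,e^{\Gamma(t_0+T)}\to\frac1\kappa,\qquad \kappa=\frac{\lambda q^2sa_*}{2\Gamma^4}\,e^{-\Gamma t_0}.\tag{9}$$

**Lemma 3.** *After multiplying $\zeta$ by a suitable element of $\mathcal G$,*
$$\lim_{t\to\infty}\varphi(a_*+\sigma e^{-\Gamma t},t)=\Phi(-\kappa\sigma)\tag{10}$$
*locally uniformly in $\sigma$. Moreover, for a small fixed $d_0$ and all $t\ge0$,*
$$\sup_{d\le d_0}|\partial_a\varphi|\le Ce^{\Gamma t},\qquad \int_{d\le d_0}|\partial_a\varphi|^2\,\mathrm da\le Ce^{\Gamma t}.\tag{11}$$

*Proof.* Choose the phases of $\zeta$ so that $\varphi(a_*,t)=p+O(e^{-\Gamma t})$.

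*First passage.* The difference $w=\varphi(a,t)-\varphi(a_*,t)$ obeys $\dot w=Lw+O(e^{-\Gamma t}|w|+|w|^2)$. Duhamel's formula and Gronwall's inequality give $|w|\le Cde^{\Gamma t}$ as long as $\int_0^t|w|\le1$. This condition is self-consistent while $de^{\Gamma t}$ is small. A bounded additional time extends the estimate to any range in which $de^{\Gamma t}$ is bounded.

In such a range, $Df(\varphi)-L=O(e^{-\Gamma t}+de^{\Gamma t})$ has a bounded time integral. The linearized propagator from $t'$ to $t$ is therefore $O(e^{\Gamma(t-t')})$, and
$$\partial_a\varphi=O(e^{\Gamma t}),\qquad \partial_a^2\varphi=O(e^{2\Gamma t}).\tag{12}$$

*The limit.* The matrix $e^{-\Gamma t}e^{Lt}$ tends to a projection onto $\Phi'(0)$. By dominated convergence in Duhamel's formula, $e^{-\Gamma t}\partial_a\varphi(a_*,t)\to\kappa'\Phi'(0)$ for some real $\kappa'$.

By Eq. (12), any limit of $\tau\mapsto\varphi(a_*+\sigma e^{-\Gamma t},t+\tau)$ is an orbit of $f$ that equals $p+\kappa'\sigma e^{\Gamma\tau}\Phi'(0)+O(e^{2\Gamma\tau})$ as $\tau\to-\infty$. Two such orbits coincide, because their difference is $O(e^{2\Gamma\tau})$ and is amplified at a rate of at most $\Gamma$. The limit is thus $\Phi(\kappa'\sigma e^{\Gamma\tau})$, and Eq. (12) makes the convergence locally uniform in $\sigma$.

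To find $\kappa'$, note that $n_0(t_0+T)=n_0(t_0)\to\nu$ as $d\to0$, and that $|\Phi_0(u)|^2=\nu$ only for $|u|=1$. Equation (9) gives $|\kappa'|=\kappa$. Applying $\operatorname{diag}(1,-1,1)$ if necessary, we obtain $\kappa'=-\kappa$.

*Later passages.* For $0\le t\le T$, Eqs. (9) and (12) give $|\partial_a\varphi|\le C/d$. After one period, $\varphi(a,T)=G(a)\,a\zeta$ with $G(a)\in\mathcal G$. The group acts freely at $\zeta$, so $G$ is smooth for $d>0$. Differentiate this identity with respect to $a$. The vectors $f(a_*\zeta)$, $i\zeta$ and $iF_z\zeta$ are independent over $\mathbb R$, so $|T'|+\|G'\|\le C/d$.

Now use $\varphi(a,t)=G^j\varphi(a,t-jT)$ with $j=\lfloor t/T\rfloor$. It gives
$$|\partial_a\varphi|\le\frac{C(1+j)}{d}\le\frac{Ct}{d\ln(1/d)}\qquad\text{for }e^{-\Gamma t}\le d\le d_0 .$$
The last expression is at most $Ce^{\Gamma t}$, and so is the integral of its square over this range. The range $d\le e^{-\Gamma t}$ is covered by Eq. (12). ∎

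## III. Evolution of the trapped system

### A. Local-density approximation and main result

Let $\varepsilon=\xi/R$ and $y=\varepsilon x$. The Gross–Pitaevskii equations are
$$i\partial_t\psi=-\tfrac12\partial_x^2\psi+U\psi+N(\psi),\qquad U=g_1y^2,\qquad \psi(x,0)=\eta(x)\zeta .\tag{13}$$
Here $\eta$ is the positive ground state of a one-component condensate,
$$-\tfrac12\eta_{xx}+g_1(y^2-1+\eta^2)\eta=0 .$$
The constant $g_1>0$ is the coupling of the level in which the gas was condensed before being transferred to $\zeta$. The solution of Eq. (13) is global, smooth and rapidly decaying. The Appendix proves three properties of $\eta$:

- **(G1)** $0<\eta\le1$, $\eta\to\sqrt{(1-y^2)_+}$ uniformly, and $|\partial_x^k\eta|\le C_k\varepsilon^{k/4}$.
- **(G2)** On compact subsets of $|y|<1$, $\eta=\sqrt{1-y^2}+O(\varepsilon^2)$, together with all $y$-derivatives.
- **(G3)** For $|y|\ge2$, $\eta$ and its derivatives are $O(\varepsilon^ke^{-|y|})$ for every $k$.

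The LDA is $\psi^{\rm LDA}=e^{-iUt}S_t(\eta\zeta)$. When there is a border, we define its position $\pm x_*$ and the formation time $t_*$ by
$$\varepsilon x_*=y_*=\sqrt{1-\frac{|q|}{b}},\qquad t_*=t_0+\frac1\Gamma\ln\frac{2\Gamma^4}{\lambda q^2s\,y_*\,\varepsilon}.\tag{14}$$

**Theorem.** *Fix $g,g_1,c,q,\zeta$ and let $\varepsilon\to0$. The constants $C$ below do not depend on $\varepsilon$ or $t$.*

**(a)** *If there is no border, then for every $D>0$,*
$$\|\psi-\psi^{\rm LDA}\|_\infty\le C\varepsilon^{1/4}\qquad\text{for }0\le t\le D\ln(1/\varepsilon).$$

**(b)** *If there is a border, then for every real $\tau_1$,*
$$\|\psi-\psi^{\rm LDA}\|_\infty\le C\left(e^{2\Gamma(t-t_*)}+\varepsilon^{1/4}\right)\qquad\text{for }0\le t\le t_*+\tau_1 .$$
*During the same times, the error is $O(\varepsilon^{1/4})$ outside any fixed neighborhood of $y=\pm y_*$.*

**(c)** *If there is a border, fix the phases of $\zeta$ as in Lemma 3. Then*
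$$e^{i(\Omega+g_1y_*^2)(t_*+\tau)}\,\psi(x_*+X,t_*+\tau)\to\Psi(X,\tau)\tag{15}$$
*locally uniformly on $\mathbb R^2$. The limit solves the equation without a trap,*
$$i\partial_\tau\Psi=-\tfrac12\partial_X^2\Psi+N(\Psi)-\Omega\Psi,\tag{16}$$
*and depends only on $g,c,q,n_*,m_*$. Its component $\Psi_0$ is odd in $X$, and $\Psi_{\pm1}$ are even. With $u=Xe^{\Gamma\tau}$, uniformly in $X$ as $\tau\to-\infty$,*
$$\Psi=\Phi(u)+O(e^{2\Gamma\tau}),\qquad |\Psi|^2=n_*+c\,e^{2\Gamma\tau}\frac{1-u^2}{(1+u^2)^2}+O(e^{4\Gamma\tau}).\tag{17}$$

The LDA density does not depend on time and tends to $n_*$ at the border. Equation (17) therefore shows that the term $e^{2\Gamma(t-t_*)}$ in (b) is sharp: for all sufficiently negative $\tau$, the error at time $t_*+\tau$ is at least a constant times $e^{2\Gamma\tau}$ as $\varepsilon\to0$.

### B. Gradient corrections

Let $\tilde\eta$ be $\eta$ multiplied by a smooth cutoff that equals one for $|y|\le2$ and zero for $|y|\ge3$. Set $\psi^{(0)}=e^{-iUt}S_t(\tilde\eta\zeta)$. By (G3), it differs from $\psi^{\rm LDA}$ by less than any power of $\varepsilon$.

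Write $N(\psi)=qF_z^2\psi+\mathcal T(\psi,\psi,\psi)$, with $\mathcal T$ symmetric and real-trilinear. For $j\ge1$, define $\psi^{(j)}$ by zero initial data and
$$i\partial_t\psi^{(j)}=[U+DN(\psi^{(0)})]\psi^{(j)}-\tfrac12\partial_x^2\psi^{(j-1)}+\sum_{\substack{j_1+j_2+j_3=j\\ j_1,j_2,j_3<j}}\mathcal T(\psi^{(j_1)},\psi^{(j_2)},\psi^{(j_3)}).\tag{18}$$
At each $x$ this is a linear ordinary differential equation. Its propagator is $DS_{t-t'}$ up to phase factors, so Lemma 2 applies.

Let $I$ be a small fixed neighborhood of $y=\pm y_*$, and put $h=e^{\Gamma(t-t_*)}$, which is a constant multiple of $\varepsilon e^{\Gamma t}$. If there is no border, $I$ is empty and all terms containing $h$ are omitted. If there is one, we take $D=2/\Gamma$. All $L^2$ and $H^1$ norms refer to the variable $x$.

**Lemma 4.** *Give $\partial_x^k\psi^{(j)}$ the weight $\ell=k+2j$. For $\ell\ge1$ and $0\le t\le D\ln(1/\varepsilon)$,*
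$$\|\partial_x^k\psi^{(j)}\|_{L^\infty(I)}\le Ch^\ell,\qquad \|\partial_x^k\psi^{(j)}\|_{L^2(I)}\le Ch^{\ell-1/2},$$
*and $|\partial_x^k\psi^{(j)}|\le C\varepsilon^{\ell/8}$ outside $I$.*

*Proof.* Consider $I$ first. For $\ell=1$ the bounds follow from Eq. (11) and the substitution $a=\eta(x)$, since $|\eta_x|$ is of exact order $\varepsilon$ by (G2). Differentiating $e^{-iUt}$ adds only a term $O(\varepsilon t)$.

For $\ell\ge2$, use induction on $j$ and, at fixed $j$, on $k$. The function $\partial_x^k\psi^{(j)}$ solves the linear equation with the propagator above. Its source is a sum of products of total weight $\ell$, if $\partial_x^iU=O(\varepsilon^i)$ is given weight $i$. All factors have already been estimated. Taking one factor of positive weight in $L^2$, we see that the source is $O(h^\ell)$ in $L^\infty(I)$ and $O(h^{\ell-1/2})$ in $L^2(I)$. The initial data obey the same bounds by (G2).

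Apply Lemma 2 with $\gamma=5\Gamma/4$. Since $\ell-\frac12>\frac54$,
$$\int_0^te^{5\Gamma(t-t')/4}\,h(t')^{\ell-1/2}\,\mathrm dt'\le Ch(t)^{\ell-1/2},$$
and likewise with the exponent $\ell$. This closes the induction.

Outside $I$, the amplitude $\tilde\eta$ stays away from $a_*$, so Lemma 2 holds with the rate $1/(16D)$. Repeat the induction in $L^\infty$, now for all $\ell\ge1$, using (G1) and replacing $h$ by $\varepsilon^{1/4}e^{t/(8D)}\le\varepsilon^{1/8}$. ∎

### C. Comparison with the Gross–Pitaevskii solution

Let $\phi=\sum_{j<J}\psi^{(j)}$ and $w=\psi-\phi$. Then
$$i\partial_tw=-\tfrac12w_{xx}+Uw+N(\phi+w)-N(\phi)+r.\tag{19}$$
The residual $r$ consists of terms of weight at least $2J$ and is supported in $|y|\le3$. While $h$ is bounded, Lemma 4 gives
$$\|r\|_{H^1}\le C_J\left(h^{2J-1/2}+\varepsilon^{J/4-1/2}\right),\tag{20}$$
where the first term comes only from $I$.

Consider the relative energy
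$$\mathcal E=\int\left[\tfrac12|w_x|^2+(U+C_0)|w|^2+W(\phi+w)-W(\phi)-DW(\phi)w\right]\mathrm dx .$$
The quartic part of $W$ is positive definite. For $C_0$ large in terms of $\|\phi\|_\infty$, $\mathcal E$ therefore controls $\|w\|_{H^1}^2+\|w\|_{L^4}^4$. Equation (19) gives
$$\dot{\mathcal E}=-2\operatorname{Re}\!\int\bar r\cdot w_t+\int\left[DW(\phi+w)-DW(\phi)-D^2W(\phi)w\right]\phi_t+C_0\frac{\mathrm d}{\mathrm dt}\|w\|_2^2 .$$

In the first term, substitute Eq. (19) and integrate by parts once. It is then bounded by $C\|r\|_{H^1}(\mathcal E^{1/2}+\mathcal E^{3/4})$. The other two terms are bounded by $C\int(|w|^2+|w|^4)+C\|r\|_2\|w\|_2$. Hence
$$\dot{\mathcal E}\le C_1\left(\mathcal E+\|r\|_{H^1}^2\right),\tag{21}$$
where $C_1$ depends only on upper bounds for $\|\phi\|_\infty$, $\|\phi_t\|_\infty$ and $\|r\|_{H^1}$.

The key point is that $C_1$ can be taken independent of $J$. By Lemma 4 and Eq. (18), there is an $h_J>0$ such that, for $h\le h_J$ and small $\varepsilon$, these three norms exceed $\|\psi^{(0)}\|_\infty$, $\|\psi^{(0)}_t\|_\infty$ and $0$ by at most one. We may therefore choose $J$ so large that
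$$(4J-1)\Gamma>C_1,\qquad J/4\ge1+C_1D .$$
The first condition is needed only when there is a border. By (G3), $\mathcal E(0)$ is smaller than any power of $\varepsilon$. Integrating Eq. (21) yields
$$\|w\|_{H^1}\le C_J\left(h^{2J-1/2}+\varepsilon^{J/8}\right).\tag{22}$$
The remaining interval, from $h=h_J$ to $t=t_*+\tau_1$, has a length independent of $\varepsilon$. On it we use Eq. (21) with constants that depend on $J$, which only changes $C_J$.

Equation (22), Lemma 4 and the embedding $H^1\subset L^\infty$ prove (a) and the first statement of (b).

To localize the error, let $\vartheta(y)$ be a smooth cutoff that vanishes on $I$ and equals one outside a slightly larger set. Equation (19) gives
$$\frac{\mathrm d}{\mathrm dt}\|\vartheta w\|_2\le C_2\|\vartheta w\|_2+C\varepsilon\|w_x\|_2+\|\vartheta r\|_2 .$$
The constant $C_2$ depends only on $\|\phi\|_\infty$ and $\|w\|_\infty$. After decreasing $h_J$, it too is independent of $J$ for $h\le h_J$. Also $\|\vartheta r\|_2\le C_J\varepsilon^{J/4-1/2}$.

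For large $J$, the same integration as before gives $\|\vartheta w\|_2\le C\varepsilon$ up to the time $t_*+\tau_1$. Since $\vartheta w$ is bounded in $H^1$, interpolation gives $\|\vartheta w\|_\infty\le C\varepsilon^{1/2}$. Together with Lemma 4, this completes the proof of (b).

## IV. Structure formation at the border

### A. The limiting wall

We now prove (c). Apply the translation and rotation of Eq. (15) to $\psi$ and to each $\psi^{(j)}$. By (G2), (9) and (14),
$$[\eta(x_*+X)-a_*]\,e^{\Gamma(t_*+\tau)}\to-Xe^{\Gamma\tau}/\kappa .$$
Moreover, $(U-g_1y_*^2)\,t\to0$ for bounded $X$. Lemma 3 then shows that $\psi^{(0)}$ converges to $\Psi^{(0)}=\Phi(Xe^{\Gamma\tau})$.

By Lemma 4 and the Arzelà–Ascoli theorem, the corrections converge along subsequences, with all $X$-derivatives, to functions $\Psi^{(j)}$. These solve Eq. (18) with $U$ replaced by $-\Omega$, and satisfy $\|\Psi^{(j)}\|_\infty\le Ce^{2j\Gamma\tau}$. By Lemma 2, their propagator grows at a rate below $2\Gamma$. Each $\Psi^{(j)}$ is therefore the Duhamel integral of its source from $\tau=-\infty$, and is uniquely determined by $\Phi$ and Eq. (16).

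By Eq. (22), the transformed $\psi$ is bounded in $H^1_{\rm loc}$ on bounded intervals of $\tau$. By Eq. (13), its time derivative is bounded in $H^{-1}_{\rm loc}$. A subsequence thus converges locally uniformly to a solution $\Psi$ of Eq. (16). Lower semicontinuity of the norm gives, for every large $J$ and every $\tau_1$,
$$\Big\|\Psi-\sum_{j<J}\Psi^{(j)}\Big\|_{H^1}\le C_J\,e^{(2J-1/2)\Gamma\tau}\qquad(\tau\le\tau_1).\tag{23}$$

Only one solution satisfies Eq. (23). Two such solutions are bounded for $\tau\le\tau_1$, so the $L^2$ norm of their difference grows at most at a fixed exponential rate. As $\tau\to-\infty$, however, this norm decays faster than every exponential. It must vanish.

Hence the whole family converges, and $\Psi$ depends only on the stated parameters. The reflection $X\to-X$ combined with $\Psi_0\to-\Psi_0$ preserves $\Psi^{(0)}$ and Eq. (16). By uniqueness it preserves $\Psi$, which gives the parities.

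Equation (23) also gives $\Psi=\Psi^{(0)}+\Psi^{(1)}+O(e^{4\Gamma\tau})$ uniformly in $X$. It remains to compute the density correction $\varrho=2\operatorname{Re}\,\bar\Psi^{(0)}\!\cdot\Psi^{(1)}$. The homogeneous flow conserves $n$, so only the kinetic source in Eq. (18) contributes:
$$\partial_\tau\varrho=-\partial_X\operatorname{Im}\big(\bar\Psi^{(0)}\cdot\partial_X\Psi^{(0)}\big).$$
Let $\rho(u)=u^2/(1+u^2)$. Equations (7) and (8) give
$$\operatorname{Im}(\bar\Phi\cdot\Phi')=-\frac\Gamma q\,(n_*+s\cos2\chi)\,\rho'=-c\Gamma\rho' .$$
Integrating from $\tau=-\infty$, we obtain
$$\varrho=c\,e^{2\Gamma\tau}\,\frac{u\rho'-\rho}{u^2}=c\,e^{2\Gamma\tau}\frac{1-u^2}{(1+u^2)^2}.$$
This proves Eq. (17) and completes the proof of the theorem. ∎

### B. Physical consequences

**Position.** In physical units the wall forms where $b|c_2|n=|\delta|$. The estimate of [2] corresponds to $b=1$, and case B with $\theta=0$ reproduces the position found in [5]. The wall can thus be moved by changing the initial phase or populations at fixed field. For $\lambda=1/2$, $\theta=\pi/2$ and $\mathcal M=0$, it forms at $|c_2|n=2|\delta|$, with $\hbar\Gamma=\sqrt3\,|\delta|$.

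**Time.** The formation time is not set by the local periods alone. Doubling $R/\xi$ with the other dimensionless parameters fixed delays it by $\ln2/\Gamma$.

**Domains and phase defect.** The transverse spin density is proportional to $\bar\psi_1\psi_0+\bar\psi_0\psi_{-1}$, and so is odd in $X$ in the limit. On the profile (8) it has a fixed axis and the value $2\Gamma u/(1+u^2)$. The wall therefore separates two oppositely magnetized domains. At its center the limit has, for all $\tau$, a node across which the amplitude changes sign. The node is in $\psi_0$ in case A, and in the original components $\psi_{\pm1}$ in case B.

**Density.** While the wall forms, its width is $\xi_t=\xi e^{-\Gamma(t-t_*)}$. In physical units, the leading change of the total density is
$$n-n_*\simeq\frac{\hbar^2}{Mc_2\,\xi_t^2}\,\frac{1-u^2}{(1+u^2)^2},\qquad u=\frac{x-x_*}{\xi_t}.\tag{24}$$
At the center this is a dip for a ferromagnetic gas and a peak for an antiferromagnetic one. Expressed through $\xi_t$, it does not depend on the field, the magnetization or $c_0$.

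**Absence of a border.** The trapped example of [2], $^{87}$Rb with $\mathcal M=0.3$, belongs to case C. In the large-cloud limit, no wall forms there on any logarithmic time scale, even where $|c_2|n=\delta$. This is compatible with the eventual breakdown of the LDA seen without a border in [5].

**Scope.** The theorem concerns mean-field evolution from the noise-free state (13). Quantum or thermal fluctuations can seed the bulk instabilities of [6,7], and these come first if the noise is large enough. The constants are not uniform as $c_0/|c_2|\to\infty$, or as $\mathcal M\to0$ in case C. For large $c_0/|c_2|$, Eq. (24) may therefore describe only the early stage of the wall. We have not determined the behavior of $\Psi$ as $\tau\to+\infty$.

## V. Summary and conclusions

We have proved that, in a large trapped spin-1 condensate with a border, the LDA fails first at the separatrix of the local spin dynamics. Equation (14) gives the position and the time of this failure. The structure that appears is a single solution of the Gross–Pitaevskii equations without a trap. It starts from the rational profile (8), carries a permanent node, and leaves the imprint (24) on the total density. Without a border, the LDA outlasts every logarithmic time.

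The breaking of the interface seen in simulations [5] can now be studied through the one solution $\Psi$. Up to rescaling and a shift in time, it depends only on $c_0/c_2$, $b$ and $\mathcal M$.

## Appendix: Properties of the initial profile

Put $\epsilon=\varepsilon/\sqrt{2g_1}$ and $Q=1-y^2$, so that $\epsilon^2\eta_{yy}=(\eta^2-Q)\eta$. The maximum principle gives $\eta\le1$.

Gallo and Pelinovsky [11, Theorem 1 and Proposition 2.1] proved that, in one dimension, $\eta=\epsilon^{1/3}v_{\rm HM}(Q/\epsilon^{2/3})+O(\epsilon)$ uniformly. Here $v_{\rm HM}$ is the Hastings–McLeod solution of the Painlevé II equation, and $v_{\rm HM}(z)-\sqrt{z_+}$ is bounded. Hence $\eta=\sqrt{Q_+}+O(\epsilon^{1/3})$. We estimate the derivatives in three regions.

*Interior.* Suppose $Q_0=Q(y_0)\ge\epsilon^{1/2}$. For $|z|\le1/8$, set $y=y_0+Q_0z$, $\eta=\sqrt{Q_0}\,v$ and $\tilde Q=Q/Q_0\ge0.7$. Then
$$\mu^2v''=(v^2-\tilde Q)v,\qquad \mu=\epsilon Q_0^{-3/2}\le\epsilon^{1/4},\qquad v=\tilde Q^{1/2}+o(1).$$
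Let $v_J$ be the formal solution $\tilde Q^{1/2}+O(\mu^2)$, truncated after $J$ terms in powers of $\mu^2$. Its coefficients have uniformly bounded derivatives. The difference $e=v-v_J$ satisfies $\mu^2e''=Ae+O(\mu^{2J})$, with $A=2\tilde Q+o(1)\ge1$.

Comparison with a multiple of $\mu^{2J}+\cosh(z/\mu)/\cosh[1/(8\mu)]$ gives $e=O(\mu^{2J})$ for $|z|\le1/16$. By the equation, each derivative costs at most a factor $1/\mu$. Since $J$ is arbitrary, $v-\tilde Q^{1/2}=O(\mu^2)$ with all derivatives. This proves (G2), and gives $|\partial_x^k\eta|\le C(\varepsilon/Q_0)^k\le C\varepsilon^{k/2}$.

*Edge.* Where $|Q|\le3\epsilon^{1/2}$, the function $v=\eta/\epsilon^{1/4}$ is bounded. In the variable $z=y/\epsilon^{3/4}$ it solves $v''=(v^2-Q/\epsilon^{1/2})v$, and $Q/\epsilon^{1/2}$ is bounded with all its $z$-derivatives. So are the derivatives of $v$, which gives $|\partial_x^k\eta|\le C\varepsilon^{k/4}$.

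*Exterior.* Let $Q(y_1)=-\epsilon^{1/2}$, with $y_1>0$. For $|y|\ge y_1$ we have $\eta_{yy}\ge\epsilon^{-3/2}\eta$, and hence $\eta\le\exp[-(|y|-y_1)\epsilon^{-3/4}]$. Where $Q\le-2\epsilon^{1/2}$, this is $O(\varepsilon^ke^{-2|y|})$ for every $k$. The equation then bounds all derivatives by $O(\varepsilon^ke^{-|y|})$. This proves (G3) and completes (G1).
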